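\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lcm}{\mathrm{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Bounded generation and congruences]{Bounded generation by semi-simple elements is obstructed by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Corvaja, Rapinchuk, Ren and Zannier: if a linear group over a field of characteristic zero is a product of finitely many cyclic subgroups, all but at most one of them generated by semi-simple elements, then it is virtually solvable. In fact, we show that it is virtually metabelian. The proof uses neither Diophantine approximation nor algebraic groups. We count the elements of one finite quotient, chosen with the help of the prime ideal theorem, and then apply Jordan's theorem.
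\end{abstract}

\maketitle

\section{Introduction}

A group $\Gamma$ is said to be {\bf boundedly generated} if it can be factored as
\begin{equation}\tag{BG}\label{E:BG}
\Gamma = \langle \gamma_1 \rangle \cdots \langle \gamma_r \rangle
\end{equation}
with $\gamma_1, \ldots, \gamma_r \in \Gamma$, repetitions being allowed. The basic examples that are not virtually solvable are arithmetic. They include $\SL_n(\Z)$ for $n \geq 3$ (Carter and Keller \cite{CK}), other Chevalley groups of higher rank (Tavgen \cite{Tav}), and $\SL_2$ over a ring of $S$-integers with infinitely many units (see \cite{MRS}). Much of the interest in the property comes from the fact that, for $S$-arithmetic groups and under standard hypotheses, it implies the congruence subgroup property \cite{Lub}, \cite{PR-CSP}.

The factorizations in these examples all make use of unipotent matrices. Call a matrix {\bf semi-simple} if it is diagonalizable over an algebraic closure of the base field, and call a linear group {\bf anisotropic} if all its elements are semi-simple. Whether an infinite $S$-arithmetic subgroup of a simple algebraic group can be both anisotropic and boundedly generated was a long-standing question. Corvaja, Rapinchuk, Ren and Zannier answered it in the negative. Their main result \cite[Theorem 1.1]{CRRZ} says that, in characteristic zero, a factorization (\ref{E:BG}) of a linear group that is not virtually solvable contains at least two non-semi-simple $\gamma_i$. The purpose of this paper is to give a simple proof of that theorem, in the following slightly sharper form.

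\begin{thm}\label{T:main}
Let $K$ be a field of characteristic zero, and let $\Gamma \subset \GL_n(K)$ be a subgroup with a factorization {\rm (\ref{E:BG})}.
\begin{enumerate}
\item[(a)] If at most one of $\gamma_1, \ldots, \gamma_r$ is not semi-simple, then $\Gamma$ is virtually metabelian, and in particular virtually solvable.
\item[(b)] If all of $\gamma_1, \ldots, \gamma_r$ are semi-simple, then $\Gamma$ is virtually abelian.
\end{enumerate}
\end{thm}

Part (a) contains the theorem of \cite{CRRZ}. Part (b) is a later result of the same authors together with Demeio \cite{CDRRZ1}, \cite{CDRRZ2}. The answer to the question above follows at once.

\begin{cor}[\cite{CRRZ}]\label{C:anis}
A boundedly generated anisotropic linear group in characteristic zero is virtually abelian. In particular, if $G$ is an absolutely almost simple anisotropic algebraic group over a number field, then no infinite $S$-arithmetic subgroup of $G$ is boundedly generated.
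\end{cor}

Let us compare the methods. The earlier proofs known to us all depend on the Subspace Theorem. In \cite{CRRZ} one specializes to a number field, passes to a semi-simple quotient of the Zariski closure, and takes a generic element in the sense of Prasad and Rapinchuk \cite{PrR}. Laurent's theorem then shows that only finitely many powers of this element lie in $\langle \gamma_1 \rangle \cdots \langle \gamma_r \rangle$, and a separate argument with resultants deals with the non-semi-simple factor. In \cite{CDRRZ1} and \cite{CDRRZ2} one counts points of bounded height by means of an inequality of Evertse.

We instead reduce (\ref{E:BG}) modulo many primes at once. The primes $p$ are chosen so that the semi-simple $\gamma_i$ are diagonalizable over $\F_p$, and so that the numbers $p-1$ have a common multiple $L$ that is very small compared with the product $N$ of the primes. Modulo $N$, each semi-simple factor then has at most $L$ elements. If all factors are semi-simple, the image of $\Gamma$ has at most $L^r < N$ elements, so one of our primes does not divide its order. For this prime, Jordan's theorem applies to the image of $\Gamma$ in $\GL_n(\F_p)$, and this gives (b). One exceptional factor costs only a short lemma on Sylow subgroups. Apart from basic algebra, we use three classical theorems, each stated where it is needed: the prime ideal theorem, Jordan's theorem and the Schur--Zassenhaus theorem.

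Several of these ideas have a history. The construction of integers $N$ with such a small $L$ goes back to Erd\H{o}s \cite{Erd}; see also \cite{EPS}. The work closest in spirit to ours is that of Pollack \cite{Pol}. He used such integers, composed of primes from a set of positive density, to replace the theory of $S$-unit equations in the proof of a theorem on sums of units. Ostafe, Pomerance and Shparlinski \cite{OPS} used them to count solvable $S$-unit equations. Our Proposition \ref{P:primes} could be deduced from \cite[Lemma 1.2]{Pol} or from \cite[Lemma 3.1]{OPS}, the latter of which is proved with Brun's sieve. We give a direct proof that needs no sieve. Bounding the order of a finite quotient by the product of the orders of the $\gamma_i$ is the standard passage from (\ref{E:BG}) to polynomial index growth (cf.\ \cite{PR-CSP}). Keeping a matrix nontrivial under specialization by inverting a suitable entry is also standard, and is done in \cite[\S 2]{CRRZ}. Our contribution is the observation that these tools, together with Jordan's theorem, are enough to prove Theorem \ref{T:main}.

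The paper is organized as follows. In \S\ref{S:primes} we choose the primes, and in \S\ref{S:finite} we prove two lemmas on finite groups. Theorem \ref{T:main} and Corollary \ref{C:anis} are proved in \S\ref{S:main}. In \S\ref{S:final} we discuss sharpness and give one more application of the count.

\section{A reduction to prime fields}\label{S:primes}

All rings and ring homomorphisms are unital. The following statement is the arithmetic input of the proof.

\begin{prop}\label{P:primes}
Let $R$ be a finitely generated subring of a field of characteristic zero, and let $c > 0$. Then there exist a positive integer $L$ and a squarefree integer $N > L^c$ such that for every prime $p \mid N$,
\begin{enumerate}
\item[(i)] there is a ring homomorphism $\theta_p \colon R \to \F_p$;
\item[(ii)] $p-1$ divides $L$.
\end{enumerate}
\end{prop}

We use Landau's prime ideal theorem \cite{Lan}: for a number field $E$ with ring of integers $\mathcal{O}_E$,
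\begin{equation}\label{E:PIT}
\sum_{\mathrm{N}\mathfrak{p} \leq x} \log \mathrm{N}\mathfrak{p} \sim x \qquad \text{as } x \to \infty,
\end{equation}
where $\mathfrak{p}$ runs over the nonzero prime ideals of $\mathcal{O}_E$ and $\mathrm{N}\mathfrak{p} = |\mathcal{O}_E/\mathfrak{p}|$. For $E = \Q$ this is the prime number theorem, which can also be written as $\log \lcm(1, 2, \ldots, \lfloor y \rfloor) \sim y$.

The idea is to use only primes $p \equiv 1 \pmod m$. This divides $\log L$ by about $m$, while it divides our lower bound for $\log N$ by at most $\varphi(m)$, where $\varphi$ is Euler's function.

\begin{proof}[Proof of Proposition \ref{P:primes}]
By the Nullstellensatz, the quotient of the finitely generated $\Q$-algebra $\Q[R]$ by a maximal ideal is a number field $F$. The image of $R$ in $F$ is a finitely generated ring, so it lies in $\mathcal{O}_F[1/b]$ for some integer $b \geq 1$.

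The product $\prod_{\ell} (1 - 1/\ell)$ over all primes $\ell$ diverges to $0$, so the ratio $\varphi(m)/m$ takes arbitrarily small values. Fix $m$ with $\varphi(m)\,[F:\Q] < m/c$. Let $E = F(\zeta)$, where $\zeta$ is a primitive $m$-th root of unity, and put $d = [E:\Q]$. Then
\begin{equation}\label{E:deg}
d \leq \varphi(m)\,[F:\Q] < m/c.
\end{equation}

Let $\mathscr{P}$ be the set of primes $p \nmid bm$ for which $\mathcal{O}_E$ has a prime ideal of norm $p$. For $p \in \mathscr{P}$, reduction modulo such an ideal is a homomorphism $\mathcal{O}_E[1/b] \to \F_p$, which gives (i). Moreover, the polynomial $X^m - 1 = \prod_{j=1}^m (X - \zeta^j)$ is separable modulo $p$. Hence the image of $\zeta$ in $\F_p^{\times}$ has order exactly $m$, and so $m \mid p-1$. For $x \geq m$ set
$$
N(x) = \prod_{p \in \mathscr{P},\ p \leq x} p \qquad \text{and} \qquad L(x) = m \cdot \lcm(1, 2, \ldots, \lfloor x/m \rfloor).
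$$
If $p \mid N(x)$, then $(p-1)/m$ is a positive integer not exceeding $x/m$. So $p-1$ divides $L(x)$, which gives (ii).

It remains to compare sizes as $x \to \infty$, with $m$ and $E$ fixed. At most $d$ prime ideals of $\mathcal{O}_E$ lie over any rational prime. Those whose norm is at most $x$ and is not a prime lie over primes $p \leq \sqrt{x}$, so they contribute $O(\sqrt{x} \log x)$ to the sum in (\ref{E:PIT}). Those dividing $bm$ contribute $O(1)$, and all the others contribute at most $d \log N(x)$. Therefore
$$
\log N(x) \geq (1 + o(1))\, \frac{x}{d}, \qquad \text{whereas} \qquad \log L(x) = (1 + o(1))\, \frac{x}{m}.
$$
By (\ref{E:deg}), we have $N(x) > L(x)^c$ for all sufficiently large $x$.
\end{proof}

\section{On finite groups and their Sylow subgroups}\label{S:finite}

In this section the trivial subgroup counts as the Sylow $p$-subgroup of a group of order prime to $p$. The first lemma produces a normal Sylow subgroup. It is a weak substitute for the theorem of Chermak and Delgado \cite{ChD} that a finite group with an abelian subgroup of index $k$ has a normal abelian subgroup of index at most $k^2$.

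\begin{lemma}\label{L:Sylow}
Let $H$ be a finite group, let $C \subset H$ be an abelian subgroup of index $k$, and let $N > k^4$ be a squarefree integer. Then for some prime $p \mid N$, the group $H$ has a normal Sylow $p$-subgroup contained in $C$.
\end{lemma}

\begin{proof}
For $h \in H$ put $k_h = [H : C \cap hCh^{-1}]$, so that $k_h \leq k^2$. If every prime $p \mid N$ divided $k_h$ for at least half of the elements $h \in H$, we would have
$$
N^{|H|/2} \leq \prod_{h \in H} k_h \leq k^{2|H|},
$$
contrary to $N > k^4$. So there is a prime $p \mid N$ such that $p \nmid k_h$ for more than half of the $h$.

Let $P$ be the unique Sylow $p$-subgroup of $C$. If $p \nmid k_h$, then $C \cap hCh^{-1}$ contains a Sylow $p$-subgroup of $H$. This subgroup equals $P$ because it lies in $C$, and it equals $hPh^{-1}$ because it lies in $hCh^{-1}$. Thus $P$ is a Sylow $p$-subgroup of $H$. Its normalizer contains more than half of the elements of $H$, and is therefore all of $H$.
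\end{proof}

The second lemma is a well-known consequence of the following two theorems.

\vskip2mm

\noindent {\bf Jordan's theorem} (see \cite[\S 36]{CR}). {\it For every $n$ there is an integer $J(n)$ such that each finite subgroup of $\GL_n(\mathbb{C})$ has an abelian subgroup of index at most $J(n)$.}

\vskip2mm

\noindent {\bf The Schur--Zassenhaus theorem} (profinite form, see \cite[\S 2.3]{RZ}). {\it An open normal pro-$p$ subgroup of a profinite group has a complement if its index is prime to $p$.}

\begin{lemma}\label{L:Jordan}
Let $p$ be a prime, and suppose that a subgroup $H \subset \GL_n(\F_p)$ has a normal Sylow $p$-subgroup $P$. Then $H/P$ has an abelian subgroup of index at most $J(n)$.
\end{lemma}

\begin{proof}
Let $\widetilde{H}$ and $\widetilde{P}$ be the preimages of $H$ and $P$ in $\GL_n(\Z_p)$. The reduction map $\GL_n(\Z_p) \to \GL_n(\F_p)$ is surjective and its kernel is a pro-$p$ group. So $\widetilde{P}$ is an open normal pro-$p$ subgroup of $\widetilde{H}$ with quotient $H/P$, which has order prime to $p$. A complement to $\widetilde{P}$ in $\widetilde{H}$ is a finite subgroup of $\GL_n(\Q_p)$ isomorphic to $H/P$. Since the field $\Q_p$ embeds in $\mathbb{C}$, Jordan's theorem applies to it.
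\end{proof}

\section{Proof of the main results}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $K$ is algebraically closed. Let $\Delta$ be the intersection of all subgroups of $\Gamma$ of index at most $J(n)$. Since $\Gamma$ is finitely generated, there are only finitely many such subgroups, so $\Delta$ has finite index in $\Gamma$. We write $\Delta'$ and $\Delta''$ for its first and second derived subgroups, and treat two cases together.

\vskip2mm

\noindent {\bf Case 1.} {\it All the $\gamma_i$ are semi-simple.} We set $\Gamma_0 = \{I_n\}$ and $W = \Delta'$.

\vskip1mm

\noindent {\bf Case 2.} {\it There is exactly one index $s$ for which $\gamma_s$ is not semi-simple.} We set $\Gamma_0 = \langle \gamma_s \rangle$ and $W = \Delta''$.

\vskip2mm

Both assertions of the theorem follow if we show that $W$ is trivial in each case. Suppose that $w \in W$ and $w \neq I_n$, and let $a$ be a nonzero entry of $w - I_n$. For every semi-simple $\gamma_i$ choose $g_i \in \GL_n(K)$ such that $g_i^{-1} \gamma_i g_i$ is diagonal. Let $R \subset K$ be the ring generated by $a^{-1}$ and by the entries of all the matrices $\gamma_i^{\pm 1}$ and $g_i^{\pm 1}$. Then $\Gamma \subset \GL_n(R)$ and $a \in R^{\times}$.

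Apply Proposition \ref{P:primes} to $R$ with $c = 4r$ to obtain $L$, $N$ and the maps $\theta_p$. For each prime $p \mid N$, let $\Theta_p \colon \GL_n(R) \to \GL_n(\F_p)$ be the homomorphism induced by $\theta_p$. Since $a$ is a unit,
\begin{equation}\label{E:w}
\Theta_p(w) \neq I_n \qquad \text{for all primes } p \mid N.
\end{equation}
If $\gamma_i$ is semi-simple, then $\Theta_p(g_i)$ conjugates $\Theta_p(\gamma_i)$ to a diagonal matrix with diagonal entries in $\F_p^{\times}$. As $p-1$ divides $L$, we get $\Theta_p(\gamma_i)^L = I_n$.

Now let $H$ and $C$ be the images of $\Gamma$ and $\Gamma_0$ under the homomorphism
$$
(\Theta_p)_{p \mid N} \colon \GL_n(R) \longrightarrow \prod_{p \mid N} \GL_n(\F_p).
$$
The image of every semi-simple $\gamma_i$ has order dividing $L$, so (\ref{E:BG}) gives $|H| \leq L^r\, |C|$. Thus $C$ is an abelian subgroup of $H$ with
$$
[H : C]^4 \leq L^{4r} < N.
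$$
By Lemma \ref{L:Sylow}, for some prime $p \mid N$ the group $H$ has a normal Sylow $p$-subgroup contained in $C$. Projecting to the factor $\GL_n(\F_p)$, we find that $\Theta_p(\Gamma)$ has a normal Sylow $p$-subgroup $P$ contained in $\Theta_p(\Gamma_0)$.

By Lemma \ref{L:Jordan}, the quotient $\Theta_p(\Gamma)/P$ has an abelian subgroup of index at most $J(n)$. The preimage of this subgroup in $\Gamma$ has the same index, so it contains $\Delta$. Consequently
$$
\Theta_p(\Delta') \subset P \subset \Theta_p(\Gamma_0).
$$
The group $\Theta_p(\Gamma_0)$ is trivial in Case 1 and abelian in Case 2. In both cases it follows that $\Theta_p(W) = \{I_n\}$, which contradicts (\ref{E:w}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:anis}]
The first assertion is a special case of Theorem \ref{T:main}(b). The second follows from it as in \cite[\S 5]{CRRZ}. Namely, the rational points of an anisotropic semi-simple group in characteristic zero are semi-simple. An infinite $S$-arithmetic subgroup of $G$ is Zariski-dense by Borel's density theorem, and so it is not virtually abelian.
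\end{proof}

\section{Final remarks}\label{S:final}

The conclusion of Theorem \ref{T:main}(a) cannot be improved to ``virtually abelian.''

\vskip2mm

\addtocounter{thm}{1}

\noindent {\bf Example \ref{S:final}.1.} Let
$$
t = \begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix} \quad \text{and} \quad u = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \quad \text{so that} \quad t^j u^b t^{i-j} = \begin{pmatrix} 2^i & 2^j b \\ 0 & 1 \end{pmatrix} \quad \text{for } i, j, b \in \Z.
$$
These matrices form a metabelian group $\langle t \rangle \langle u \rangle \langle t \rangle$, in which only the middle factor has a non-semi-simple generator. The group is not virtually abelian, because $t^k$ and $u^k$ do not commute for any $k \geq 1$.

\vskip2mm

It is suggested in \cite[\S 5]{CRRZ} that a linear group that is not virtually solvable may always need at least five non-semi-simple factors. We do not settle this. However, when the orders of the congruence quotients are known, our count gives bounds that grow with the dimension. Here is the simplest instance.

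\begin{prop}\label{P:SLn}
For $n \geq 3$, every factorization {\rm (\ref{E:BG})} of $\SL_n(\Z)$ contains at least $n^2 - 1$ non-semi-simple $\gamma_i$.
\end{prop}

\begin{proof}
Let $e$ be the number of indices $i$ for which $\gamma_i$ is not semi-simple. Choose $g_i \in \GL_n(\mathbb{C})$ putting $\gamma_i$ into Jordan form, and let $R$ be the ring generated by $1/n!$ and the entries of the $g_i^{\pm 1}$. Apply Proposition \ref{P:primes} with $c = 2r$. Every prime $p \mid N$ satisfies $p > n$, and hence $p \geq 5$.

Modulo such a prime, $\gamma_i$ is triangularizable over $\F_p$, so $\gamma_i^L$ is unipotent and $\gamma_i^{Lp}$ is trivial. Thus the order of $\gamma_i$ modulo $N$ divides $LN$. If $\gamma_i$ is semi-simple, this order divides $L$, as before. Since $\SL_n(\Z)$ maps onto $\SL_n(\Z/N\Z)$, we obtain
$$
|\SL_n(\Z/N\Z)| \leq L^r N^e < N^{e + 1/2}.
$$
On the other hand, for $p \geq 5$ we have
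$$
|\SL_n(\F_p)| = p^{n^2 - 1} \prod_{j=2}^n (1 - p^{-j}) \geq \tfrac{1}{2}\, p^{n^2-1} \geq p^{n^2 - 3/2}.
$$
So $|\SL_n(\Z/N\Z)| \geq N^{n^2 - 3/2}$, and therefore $e > n^2 - 2$.
\end{proof}

Finally, the Diophantine methods give further information about the set $\langle \gamma_1 \rangle \cdots \langle \gamma_r \rangle$ itself, which our argument does not recover. This includes the finiteness of its intersection with certain cyclic groups \cite[Theorem 4.1]{CRRZ} and, for semi-simple $\gamma_i$, the asymptotic number of its points of bounded height \cite{CDRRZ2}.

\end{document}
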